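\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Open Problem}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\opt}{\operatorname*{opt}}

\title{A Matrix-Tree Theorem for Circuit Polynomials\\ in the Algebraic Rigidity Matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give closed determinantal formulas for all circuit polynomials of the 2D Cayley--Menger ideal. To a rigidity circuit we attach a matrix with binomial entries, whose columns are the decompositions of the circuit into two spanning trees. Up to a monomial, the greatest common divisor of its maximal minors is the circuit polynomial, or a known power of it if the circuit is not $3$-connected. We characterize when the matrix is square, and for every circuit we write a known power of its polynomial as an explicit product of integer powers of symmetric determinants. No elimination, factorization or ideal membership test is involved. For example, the circuit polynomial of $K_{3,3}$-plus-one, which has over a million terms, is a $36\times36$ determinant divided by a monomial. The formulas come from a factorization theorem for Hadamard products of two linear spaces, which extends the Schechtman--Varchenko determinant formula and is proved with mean payoff games. We also show that the largest circuit polynomials on $n$ vertices have $2^{\Theta(n^2)}$ terms, whereas our matrices have order less than $4^n$.
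\end{abstract}

\section{Introduction.}

We solve in closed form the problem studied by Mali\'c and Streinu in \cite{MS}:

\paragraph{Main Problem.} \emph{Determine the circuit polynomial of an arbitrary circuit of the 2D rigidity matroid.}

\paragraph{Rigidity circuits and localization.}
A \emph{rigidity circuit} is a simple graph $C=(V,E)$ with $n\ge4$ vertices and $2n-2$ edges in which any $n'$ vertices, $2\le n'<n$, span at most $2n'-3$ edges. If the vertices are placed in the plane, the squared edge lengths $x_e=\ell_e^2$ satisfy an irreducible equation $p_C(x)=0$, unique up to scale. This is the \emph{circuit polynomial}. Any unknown distance in a generic minimally rigid framework is found by solving such an equation, so these polynomials are the basic objects of planar localization.

\paragraph{What is known?}
For $K_4$, the circuit polynomial is the Cayley--Menger determinant. The algorithm of \cite{MS} reaches other circuits through a tree of Sylvester resultants. Each resultant may contain unwanted factors, which are removed by factoring and, if necessary, by a Gr\"obner basis test. That algorithm and its variants produced all circuit polynomials on six vertices and a few on seven and eight. General elimination methods, such as \cite{Canny}, give multiples of $p_C$ through matrices of single-exponential size, again with uncontrolled extra factors. We know of no earlier formula that is valid for all circuits.

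\paragraph{Overview of Results.}
Call a spanning tree $T\subset E$ \emph{split} if its complement $\bar T$ is also a spanning tree. The set $\T$ of split trees of a circuit is non-empty \cite{NW}. Orient the edges, take a variable $q_i$ for each vertex, and put
\[
\pi_T=\prod_{ij\in T}(q_i-q_j),\qquad \ell^T=\prod_{e\in T}\ell_e .
\]
Choose a basis of the space of linear relations $\sum_{T\in\T}r_T\pi_T=0$ with $r_T\in\Q$. The \emph{tree matrix} $N_C$ has a row for each relation $r$ in this basis, a column for each unordered pair $\{T,\bar T\}$, and entries
\[
r_T\,\ell^{T}+r_{\bar T}\,\ell^{\bar T}.
\]

A coloring of $E$ in red and blue, using both colors, is \emph{balanced} if two conditions hold. First, no edge joins two vertices in one component of the opposite color. Second, for some $T\in\T$ the red edges of $T$ form a maximal red forest and the blue edges of $\bar T$ form a maximal blue forest.

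Let $c(C)$ be the number of complex realizations, up to congruence, with the edge lengths of a generic realization of $C$. Jackson and Owen \cite{JO} showed that $c(C)$ is a power of $2$ determined by the $2$-separations of $C$, and that $c(C)=1$ when $C$ is $3$-connected. We write $f\doteq g$ if $f/g$ is a non-zero constant times a Laurent monomial. The \emph{maximal minors} of a matrix with $k$ columns are its $k\times k$ minors.

\begin{theorem}\label{thm:main}
Let $C$ be a rigidity circuit on $n$ vertices.
\begin{enumerate}
\item[(a)] The greatest common divisor of the maximal minors of $N_C$ is $\doteq p_C(\ell^2)^{c(C)}$.
\item[(b)] $N_C$ is square if and only if $C$ has no balanced coloring. In that case $\det N_C\doteq p_C(\ell^2)^{c(C)}$.
\item[(c)] For every $C$, the polynomial $p_C^{2c(C)}$ is given by the explicit product \eqref{eq:chain} of integer powers of determinants. The matrices are symmetric, have order at most $4^{n-1}$, and have entries of degree at most one in each $x_e$.
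\end{enumerate}
\end{theorem}

This follows from a statement about two linear spaces $L,M\subset\C^E$ of complementary dimensions. To such a pair $P$ we associate in Section~\ref{sec:pairs} the equation $R(P)$ of the coordinatewise (Hadamard) product of $L$ and $M$, a symmetric matrix of order $m(P)$ with determinant $D(P)$, and a rectangular matrix $\Psi_x$. Certain \emph{balanced} sets $F\subseteq E$ cut $P$ into a pair $P_F$ on $F$ and a pair $P^F$ on $E\setminus F$.

\begin{theorem}\label{thm:pairs}
For every pair $P$:
\begin{enumerate}
\item[(a)] $D(P)\doteq\prod_{F}R(P_F)^{m(P^F)}$, where $F$ runs over the balanced sets. The factor for $F=E$ is $R(P)$.
\item[(b)] The greatest common divisor of the maximal minors of $\Psi_x$ is $\doteq R(P)$.
\end{enumerate}
\end{theorem}

Finally we determine the worst-case order of growth in the question of \cite{MS} on the number of terms. It shows that no method producing the expanded polynomial can be single-exponential.

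\begin{theorem}\label{thm:size}
A circuit polynomial on $n$ vertices has at most $2^{4n^2}$ terms. For the wheel on $n$ vertices it has at least $2^{(1-o(1))n^2}$ terms.
\end{theorem}

\paragraph{Related work.}
The description of squared distances as a Hadamard product of two linear spaces is due to earlier authors, see \cite{Capco,Bernstein}. Degrees of such products are studied in \cite{BCK,Clarke2}.

The closest result to ours is the determinantal formula of Kummer and Vinzant \cite{KV} for the Chow form of a reciprocal linear space, which they relate to Hadamard products. Our bilinear form is a specialization of theirs. In kinematics, Wampler \cite{Wampler} uses a Dixon determinant for a similar purpose. For the special linear spaces that come from graphs, the Kummer--Vinzant determinant can vanish identically. We discard the bases of $L$ whose complement is not a basis of $M$, show that the resulting determinant is never zero, and identify all its factors.

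For $M=L^\perp$, Theorem~\ref{thm:pairs}(a) has the form of the determinant formula of Schechtman and Varchenko \cite{SV,BV}, and \eqref{eq:count} below is the convolution formula of \cite{KRS} for the number of bases. A factorization over flats for a different family of Hadamard products appears in \cite{MT,BKW}. The first condition on balanced colorings defines the NAC-colorings of \cite{GLS}. The link between mean payoff games and tropical geometry comes from \cite{AGG}, and the tree of level sets in Section~\ref{sec:solutions} is the device used for tropical root counts in \cite{AEP,Clarke1}.

\paragraph{Overview of the paper.}
Section~\ref{sec:pairs} introduces pairs. Section~\ref{sec:games} attaches a game to each split basis and reads off the leading terms of $D(P)$, which count its roots along a line. Section~\ref{sec:solutions} matches the drawn games with solutions of the underlying equations. In Section~\ref{sec:proof} these solutions yield as many kernel vectors as there are roots, which proves Theorem~\ref{thm:pairs}. Theorems~\ref{thm:main} and~\ref{thm:size} are proved in Sections~\ref{sec:circuits} and~\ref{sec:size}. Examples and open problems follow.

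\section{Preliminaries: pairs of linear spaces.}\label{sec:pairs}

\paragraph{Notation.}
Let $E$ be a finite set. For $S\subseteq E$ write $\bar S=E\setminus S$, $u^S=\prod_{g\in S}u_g$, $u^{-S}=1/u^S$ and $\omega(S)=\sum_{g\in S}\omega_g$. For a subspace $L\subseteq\C^E$, let $L^\circ$ be the set of its vectors without zero coordinates. Let $L|F$ be its projection to $\C^F$, and let $L/F\subseteq\C^{\bar F}$ consist of its vectors that vanish on $F$.

A \emph{basis} of $L$ is a set $I\subseteq E$ for which $L\to\C^I$ is bijective. Each coordinate $u_f$, $f\notin I$, is then a linear combination of the $u_g$, $g\in I$. We use two standard facts about a weight vector $a\in\R^E$. The basis $I$ has minimum weight if $a_f\ge a_g$ whenever $u_g$ occurs in the expansion of $u_f$. All bases of minimum weight have the same multiset of weights.

\begin{definition}
Let $L,M\subseteq\C^E$ be subspaces. A \emph{split basis} is a basis $I$ of $L$ such that $\bar I$ is a basis of $M$. We call $P=(L,M)$ a \emph{pair} if $L^\circ$, $M^\circ$ and the set $\B=\B(P)$ of split bases are all non-empty. In particular $\dim L+\dim M=|E|$.
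\end{definition}

\paragraph{The equation of a pair.}
The map $L^\circ\times M^\circ\to\C^E$, $(u,v)\mapsto uv=(u_gv_g)_g$, is constant on the orbits $\{(\lambda u,\lambda^{-1}v):\lambda\in\C^*\}$. Suppose that the closure of its image is a hypersurface, with irreducible equation $p$. Then a generic fiber consists of a finite number $\kappa$ of orbits, and we put $R(P)=p^\kappa$. Otherwise we put $R(P)=1$.

\paragraph{The matrices of a pair.}
Define vectors and subspaces of $\C^\B$ by
\[
z(u)=(u^{-I})_{I\in\B},\quad Z=\operatorname{span}\{z(u):u\in L^\circ\},\qquad
z'(v)=(v^{I})_{I\in\B},\quad Z'=\operatorname{span}\{z'(v):v\in M^\circ\}.
\]
Let $m(P)=\dim Z$ and $m'(P)=\dim Z'$. Since $v^I=v^Ev^{-\bar I}$, exchanging $L$ with $M$ and $I$ with $\bar I$ exchanges $Z$ with $Z'$. For $E=\emptyset$ we have $\B=\{\emptyset\}$ and $m=m'=1$, and we set $D=R=1$.

Choose matrices $A,B$ whose rows are bases of the vector spaces $L,M$. Laplace expansion gives
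\begin{equation}\label{eq:laplace}
\det\begin{pmatrix}A\operatorname{diag}(\alpha)\\ B\operatorname{diag}(\beta)\end{pmatrix}
=\sum_{I\in\B}\varepsilon_I\,\alpha^I\beta^{\bar I},\qquad \varepsilon_I=\pm\det A_I\det B_{\bar I}\neq0 .
\end{equation}
Put $\langle y,z\rangle=\sum_I\varepsilon_Iy_Iz_I$.

\begin{lemma}\label{lem:orth}
If $E\ne\emptyset$, then $\langle Z,Z'\rangle=0$.
\end{lemma}
\begin{proof}
Take $\alpha=1/u$ and $\beta=1/v$ in \eqref{eq:laplace}. Both blocks have the all-ones vector in their row space, so the determinant $v^{-E}\langle z(u),z'(v)\rangle$ is zero.
\end{proof}

Write $x\cdot z=(x^Iz_I)_{I\in\B}$. Using fixed bases, we regard the following as matrices with $m(P)$ columns:
\[
Q_x(y,z)=\sum_{I\in\B}\varepsilon_Ix^Iy_Iz_I\quad(y,z\in Z),
\qquad
\Psi_x\colon Z\to\C^\B/Z',\quad z\mapsto x\cdot z .
\]
Set $D(P)=\det Q_x$. We have $Q_x(y,z)=\langle y,x\cdot z\rangle$, so by Lemma~\ref{lem:orth} the rows of $Q_x$ are constant linear combinations of the rows of $\Psi_x$. Moreover $x\cdot z(u)=z'(v)$ when $x=uv$. Hence
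\begin{equation}\label{eq:kernel}
z(u)\in\ker\Psi_x\subseteq\ker Q_x\qquad\text{if }x=uv .
\end{equation}
These identities, and those of the next lemma, remain valid over any extension field of $\C$.

\paragraph{Balanced sets.}
We call $F\subseteq E$ \emph{balanced} if both
\[
P_F=(L|F,\;M/\bar F)\qquad\text{and}\qquad P^F=(L/F,\;M|\bar F)
\]
are pairs, on $F$ and $\bar F$ respectively. The sets $\emptyset$ and $E$ are balanced. A split basis $I$ is \emph{adapted} to a balanced set $F$ if $|I\cap F|=\dim L|F$.

\begin{lemma}\label{lem:boundary}
Let $F$ be balanced.
\begin{enumerate}
\item[(a)] The adapted bases are the unions $I_1\cup I_2$ with $I_1\in\B(P_F)$ and $I_2\in\B(P^F)$. Up to a common constant, $\varepsilon_{I_1\cup I_2}=\varepsilon_{I_1}\varepsilon_{I_2}$.
\item[(b)] If $z\in Z$ and $I_2\in\B(P^F)$, then $(z_{J\cup I_2})_{J\in\B(P_F)}\in Z(P_F)$. If $z'\in Z'$ and $I_1\in\B(P_F)$, then $(z'_{I_1\cup J})_{J\in\B(P^F)}\in Z'(P^F)$.
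\item[(c)] For $z_1\in Z(P_F)$ and $z_2\in Z(P^F)$, let $z_1\otimes z_2$ have entry $(z_1)_{I_1}(z_2)_{I_2}$ at $I_1\cup I_2$ and zero at non-adapted bases. Then $z_1\otimes z_2\in Z$. If $z_1\in\ker Q_x(P_F)$, then $z_1\otimes z_2\in\ker Q_x(P)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) List $F$ before $\bar F$ and choose $A=\left(\begin{smallmatrix}A_1&*\\0&A_2\end{smallmatrix}\right)$ and $B=\left(\begin{smallmatrix}B_1&0\\ *&B_2\end{smallmatrix}\right)$, where $A_1,B_1$ represent $P_F$ and $A_2,B_2$ represent $P^F$. The terms of \eqref{eq:laplace} with $|I\cap F|=\dim L|F$ do not depend on the starred blocks. When those blocks are set to zero, the determinant factors.

(b) For $z=z(u)$ the slice is a multiple of $z(u|_F)$. For $z'=z'(v)$ it is a multiple of $z'(v|_{\bar F})$.

(c) Let $\tilde u\in L$ lift $u_1\in(L|F)^\circ$, and let $u_2\in(L/F)^\circ$. Every basis of $L$ has at least $k=\dim L/F$ elements outside $F$. Hence $s^kz(\tilde u+su_2)\to z(u_1)\otimes z(u_2)$ as $s\to\infty$, and the first claim follows by bilinearity. By (a), $Q_x(z(u),z_1\otimes z_2)$ is a multiple of $Q_x(P_F)(z(u|_F),z_1)$, which gives the second.
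\end{proof}

\section{Mean payoff games and leading terms.}\label{sec:games}

\subsection{The game of a split basis.}
Fix $I\in\B$ and expand the coordinates of $u\in L$ and $v\in M$:
\[
u_f=\sum_{g\in\Gamma(f)}\alpha_{fg}u_g\quad(f\in\bar I),\qquad
v_g=\sum_{f\in\Gamma(g)}\alpha_{gf}v_f\quad(g\in I).
\]
All coefficients shown are non-zero, and the sets $\Gamma(f)\subseteq I$ and $\Gamma(g)\subseteq\bar I$ are non-empty. Draw arcs from each $g\in E$ to the elements of $\Gamma(g)$. Player Max moves at the elements of $\bar I$ and player Min at those of $I$. Accordingly, $\opt$ denotes a maximum at $\bar I$ and a minimum at $I$.

Given a weight $\omega\in\R^E$ and a \emph{potential} $a\in\R^E$, put $b=\omega-a$ and assign rewards to the arcs by
\[
\rho_a(f,g)=a_g-a_f,\qquad \rho_a(g,f)=b_g-b_f\qquad(f\in\bar I,\ g\in I).
\]
On every arc, $\rho_a(g,h)=\rho_0(g,h)+a_h-a_g$. We call $(a,\chi)$, with $\chi\in\R^E$, a \emph{normal form} if for every $g\in E$
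\[
\chi_g=\opt_{h\in\Gamma(g)}\rho_a(g,h)=\opt_{h\in\Gamma(g)}\chi_h,
\]
and some arc out of $g$, called \emph{optimal}, attains both optima. The next lemma is classical, see \cite{GKK}.

\begin{lemma}\label{lem:value}
A normal form exists. The \emph{value} $\chi=\chi(I,\omega)$ is unique, continuous in $\omega$, and non-decreasing in $\omega_e$ for $e\in I$. For each $g$ there is a directed cycle $\gamma$ on which $\chi$ is constantly equal to
\begin{equation}\label{eq:cycle}
\chi_g=\bigl(\omega(\gamma\cap I)-\omega(\gamma\setminus I)\bigr)/|\gamma| .
\end{equation}
\end{lemma}
\begin{proof}
The map $\Phi(a)_g=\opt_h(\rho_0(g,h)+a_h)$ is monotone, piecewise linear and non-expansive in the maximum norm. By Kohlberg's theorem \cite{Kohlberg}, a non-expansive piecewise linear map has an invariant half-line: there are $a,\chi$ with $\Phi(a+s\chi)=a+(s+1)\chi$ for all $s\ge0$. Comparing $s=0$ with large $s$ shows that this condition is equivalent to $(a,\chi)$ being a normal form. It implies $\chi=\lim_k\Phi^k(0)/k$, which gives uniqueness, continuity and monotonicity. For \eqref{eq:cycle}, follow optimal arcs from $g$ until they close a cycle, and add the rewards around it.
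\end{proof}

\begin{lemma}\label{lem:split}
The set $F=\{g:\chi_g\le0\}$ is balanced and $I$ is adapted to it. The restrictions of $\chi$ are the values of $I\cap F$ in $P_F$ and of $I\setminus F$ in $P^F$.

Conversely, let $I$ be adapted to a balanced set $F$. If the value of $I\cap F$ in $P_F$ is everywhere $\le0$ and that of $I\setminus F$ in $P^F$ is everywhere $>0$, then together they form $\chi(I,\omega)$.
\end{lemma}
\begin{proof}
Max has no arc from $F$ to $\bar F$, and Min has no arc from $\bar F$ to $F$. So the expansions for $P_F$ and $P^F$ are obtained from those for $P$ by deleting the arcs between $F$ and $\bar F$. Optimal arcs are not deleted. Hence no coordinate becomes identically zero, $P_F$ and $P^F$ are pairs, and the normal form restricts to both.

In the converse, adaptedness again implies that only Min can move from $F$ to $\bar F$, and only Max from $\bar F$ to $F$. Juxtapose the two normal forms and add a large constant to the potential on $\bar F$. The arcs between the two parts then have very large reward for Min and very small reward for Max, and they lead to values that are worse for the player who moves. So we obtain a normal form for $P$.
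\end{proof}

\subsection{Leading terms.}
Call $\omega$ \emph{generic} if its coordinates are linearly independent over $\Q$. The numbers $\omega(I)$ are then distinct, and by \eqref{eq:cycle} no value is zero. The \emph{highest} and \emph{lowest terms} of a non-zero vector in $\C^\B$ are the bases of largest and smallest weight in its support. Let $W(P,\omega)$ be the set of $I\in\B$ whose value is everywhere positive.

\begin{proposition}\label{prop:leading}
For generic $\omega$, the set of highest terms of vectors in $Z$ is $W(P,\omega)$. The lowest terms of vectors in $Z'$ are the split bases whose value is everywhere negative.
\end{proposition}
\begin{proof}
Exchanging $L$ with $M$, $I$ with $\bar I$ and $a$ with $b$ changes the sign of the value. So each inclusion proved for $Z$ also holds for $Z'$.

Let $I\in W(P,\omega)$, with normal form $(a,\chi)$. Put $\tilde a_g=a_g$ for $g\in I$, and $\tilde a_f=\max_{g\in\Gamma(f)}a_g$ for $f\in\bar I$. Positivity of $\chi$ says that $\tilde a_f>a_f$ for $f\in\bar I$, and that $b_g>b_f$ for $g\in I$ and $f\in\Gamma(g)$. Thus $I$ is a basis of $L$ of minimum $\tilde a$-weight, and $\bar I$ is a basis of $M$ of minimum $b$-weight.

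Define $u(s)\in L$ by $u_g=c_gs^{a_g}$ for $g\in I$, with general constants $c_g$. As $s\to+\infty$, every coordinate $u_h$ has exact order $s^{\tilde a_h}$. Hence $s^{a(I)}z(u(s))$ converges to a vector $z\in Z$ with $z_I\ne0$, supported on bases $J$ with $\tilde a(J)=a(I)$. If such a $J$ differs from $I$, then $a(J)<\tilde a(J)=a(I)$ and $b(J)\le b(I)$. Therefore $\omega(J)<\omega(I)$, and $I$ is the highest term of $z$.

Now let $I\notin W(P,\omega)$, so that $F=\{\chi<0\}$ is non-empty. By Lemma~\ref{lem:split} and the inclusion just proved, $I\cap F$ is the lowest term of some $z'\in Z'(P_F)$. If $I$ were the highest term of some $z\in Z$, then $I\cap F$ would be the highest term of its slice $z_1\in Z(P_F)$ from Lemma~\ref{lem:boundary}(b). The sum $\langle z_1,z'\rangle$ would have exactly one non-zero term, contradicting Lemma~\ref{lem:orth}.
\end{proof}

\begin{corollary}\label{cor:leading}
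For generic $\omega$ we have $|W(P,\omega)|=m(P)$. The polynomial $D(P)$ is non-zero, and its monomial of largest weight is $\prod_{I\in W(P,\omega)}x^I$. Moreover
\begin{equation}\label{eq:count}
|\B|=\sum_{F\text{ balanced}}m'(P_F)\,m(P^F).
\end{equation}
\end{corollary}
\begin{proof}
A subspace has as many highest terms as its dimension. Write a basis of $Z$ as the rows of a matrix, and let $d_{\mathcal S}$ be the minor on a set $\mathcal S\subseteq\B$ of $m(P)$ columns. By Cauchy--Binet,
\begin{equation}\label{eq:CB}
D(P)=\sum_{\mathcal S}d_{\mathcal S}^2\prod_{I\in\mathcal S}\varepsilon_Ix^I .
\end{equation}
Since the weights $\omega(I)$ are distinct, exactly one $\mathcal S$ with $d_{\mathcal S}\ne0$ has maximum total weight. It is the one chosen by the greedy algorithm, namely the set of highest terms. To get \eqref{eq:count}, sort the split bases by the set $F=\{\chi<0\}$ and apply Lemma~\ref{lem:split} and Proposition~\ref{prop:leading}.
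\end{proof}

\section{Solutions and drawn games.}\label{sec:solutions}

Let $\K$ be the field of Hahn series $\sum_sc_st^s$ with complex coefficients and reverse well-ordered sets of real exponents. The largest exponent is the \emph{degree}. This field is algebraically closed. Hensel's lemma holds in it in several variables: for a square system with coefficients of degree $\le0$, a non-singular solution of the reduced system over $\C$ has a unique lift \cite{Kuhlmann}.

Fix $e\in E$ and $\Q$-linearly independent reals $\omega_g$, $g\ne e$. Let $\omega^\tau$ be the weight obtained by adding $\omega_e=\tau$. Put $\hat x_g=t^{\omega_g}$ for $g\ne e$. These elements are algebraically independent over $\C$. We write $f(\hat x,X)$ for the result of substituting them into a polynomial $f$, with $x_e=X$.

A \emph{solution} of $P$ is a point $(u,v)$ of $L^\circ\times M^\circ$ over $\K$ with $u_e=1$ and $u_gv_g=\hat x_g$ for all $g\ne e$. Its \emph{root} is $\xi=v_e$.

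\begin{lemma}\label{lem:roots}
$R(P)(\hat x,X)$ is a non-zero element of $\K$ times $\prod(X-\xi)$, the product being over all solutions.
\end{lemma}
\begin{proof}
The irreducible variety $Y=\{(u,v)\in L^\circ\times M^\circ:u_e=1\}$ has dimension $|E|-1$. If its map to $\C^{E\setminus e}$ is not dominant, there are no solutions and $R(P)$ does not involve $x_e$. Otherwise $R(P)=p^\kappa$, and the solutions are the embeddings $\C(Y)\to\K$ that send $u_gv_g$ to $\hat x_g$ for $g\neq e$. Each root of $p(\hat x,X)$ defines an embedding of the function field of $\{p=0\}$, and this has $\kappa$ extensions to $\C(Y)$.
\end{proof}

Call a split basis $I$ \emph{critical} if $e\in I$ and $\chi(I,\omega^\tau)$ is identically zero for some $\tau$.

\begin{proposition}\label{prop:bijection}
There is a bijection between solutions and critical bases. Let $(u,v)$ correspond to $I$, and put $a=\deg u$ and $b=\deg v$. Then $I$ is the only split basis containing $e$ that minimizes both $a(J)$ and $b(\bar J)$ over $J\in\B$.
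\end{proposition}
\begin{proof}
Call $(a,b)$ a \emph{tropical solution} if $a$ and $b$ are the degree vectors of $\K$-points of $L^\circ$ and $M^\circ$, with $a_e=0$ and $a_g+b_g=\omega_g$ for $g\ne e$.

\emph{Step 1: a tropical solution determines a critical basis.}
Series of distinct degrees are linearly independent over $\C$. So $a$ takes at most $\dim L$ values, and $b$ takes at most $\dim M$ values. Form a bipartite graph $\Theta$ whose nodes are the values of $a$ on one side and those of $b$ on the other, with an edge joining $a_g$ to $b_g$ for each $g\ne e$. A cycle would give a rational relation among the $\omega_g$. Thus $\Theta$ is a forest with $|E|-1$ edges and at most $|E|$ nodes. It is therefore a tree, and both bounds are attained.

Root $\Theta$ at the node $a_e$. Label the root by $e$, and every other node by the edge leading to its parent. Let $I$ be the set of labels on the $a$-side. Then $a$ is injective on $I$ and $b$ is injective on $\bar I$, so $I$ is a split basis. In a rooted tree there is only one way to assign distinct incident edges to the non-root nodes. Hence
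\begin{quote}
$(*)$\quad $I$ is the only set $J\ni e$ such that $a$ takes each of its values exactly once on $J$, and $b$ takes each of its values exactly once on $\bar J$.
\end{quote}
No leading terms can cancel in the expansions of Section~\ref{sec:games}, so
\begin{equation}\label{eq:max}
a_f=\max_{g\in\Gamma(f)}a_g\quad(f\in\bar I),\qquad b_g=\max_{f\in\Gamma(g)}b_f\quad(g\in I).
\end{equation}
Each maximum is attained at a unique element, denoted $\sigma(f)$ or $\sigma(g)$. For $g\ne e$, the element $\sigma(g)$ labels the parent of the node labeled $g$. So iterating $\sigma$ always leads to $e$.

By \eqref{eq:max}, $(a,0)$ is a normal form for $\tau=b_e$, so $I$ is critical. Also by \eqref{eq:max}, $I$ and $\bar I$ are bases of minimum weight for $a$ and $b$. Together with $(*)$, this gives the last assertion of the proposition.

\emph{Step 2: every critical basis $I$ arises.}
Take a normal form $(a,0)$ with $a_e=0$, and let $b=\omega^\tau-a$. Then \eqref{eq:max} holds. Choosing $u_g=c_gt^{a_g}$ on $I$ and $v_f=c_ft^{b_f}$ on $\bar I$ with general constants shows that $(a,b)$ is a tropical solution. By \eqref{eq:max}, all $\dim L$ values of $a$ occur on $I$, and all $\dim M$ values of $b$ occur on $\bar I$. By $(*)$, Step 1 returns $I$.

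\emph{Step 3: it arises only once.}
Let $(a,b)$ and $(a',b')$ both give $I$, with maps $\sigma$ and $\sigma'$. Put $d=a-a'$, so that $d_e=0$ and $d=b'-b$ off $e$. By \eqref{eq:max},
\[
d_f\le d_{\sigma(f)}\quad(f\in\bar I),\qquad d_g\le d_{\sigma'(g)}\quad(g\in I\setminus e).
\]
Start anywhere, and follow $\sigma$ on $\bar I$ and $\sigma'$ on $I\setminus e$. Suppose this walk enters a cycle avoiding $e$. Then equality holds along the cycle. For $f\in\bar I$ on the cycle, this means $a'_f=a'_{\sigma(f)}$, so $\sigma(f)=\sigma'(f)$. We get a cycle of $\sigma'$ avoiding $e$, which is impossible. Hence the walk reaches $e$, and $d\le0$. By symmetry $a=a'$. Then $b=b'$ off $e$, and also at $e$ by \eqref{eq:max}.

\emph{Step 4: a tropical solution has exactly one lift.}
Substitute $u_g=t^{a_g}y_g$ for $g\in I$ and $v_f=t^{b_f}y_f$ for $f\in\bar I$, with $y_e=1$. By \eqref{eq:max}, the equations $t^{-\omega_g}u_gv_g=1$ have coefficients of degree $\le0$ and reduce to
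\[
\alpha_{g\sigma(g)}\,y_g\,y_{\sigma(g)}=1\qquad(g\ne e).
\]
This system is triangular along the tree $\Theta$. It has exactly one complex solution, which is non-singular and has no zero coordinate. By Hensel's lemma there is exactly one solution over $\K$ with all $y_g$ of degree $0$. By the uniqueness of the maxima in \eqref{eq:max}, its degree vectors are $(a,b)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:pairs}.}\label{sec:proof}

Keep $e$, $\omega$ and $\hat x$ as in Section~\ref{sec:solutions}. Let $\mathcal X$ be the set of triples $(F,I_1,I_2)$ in which $F$ is a balanced set containing $e$, the basis $I_1$ is critical in $P_F$, and $I_2\in W(P^F,\omega)$.

\subsection{Counting the roots.}

\begin{lemma}\label{lem:width}
The map $(F,I_1,I_2)\mapsto I_1\cup I_2$ is injective on $\mathcal X$. The polynomial $D(P)(\hat x,X)$ has exactly $|\mathcal X|$ non-zero roots, counted with multiplicity.
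\end{lemma}
\begin{proof}
For a split basis $I\ni e$, put $\varphi_I(\tau)=\min_g\chi_g(I,\omega^\tau)$. This function is continuous and non-decreasing. Each expression \eqref{eq:cycle} is a non-zero constant if $e\notin\gamma$, and is strictly increasing in $\tau$ if $e\in\gamma$. So $\varphi_I$ has finitely many zeros. Being monotone, it has at most one, and changes sign there.

The number of non-zero roots is the difference between the largest and smallest exponents of $x_e$ in $D(P)$. These are the exponents in the monomial of largest $\omega^\tau$-weight, for generic $\tau\gg0$ and $\tau\ll0$ respectively. By Corollary~\ref{cor:leading}, that exponent is the number of $I\ni e$ with $\varphi_I(\tau)>0$. So the number of non-zero roots equals the number of $I\ni e$ for which $\varphi_I$ has a zero.

At such a zero, $F=\{\chi=0\}$ contains a cycle of mean zero, and hence contains $e$. By Lemma~\ref{lem:split}, $(F,I\cap F,I\setminus F)\in\mathcal X$. Conversely, the same lemma shows that for a triple in $\mathcal X$ the function $\varphi_{I_1\cup I_2}$ has a zero, and that $F=\{\chi=0\}$ there. As the zero is unique, these correspondences are mutually inverse.
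\end{proof}

\subsection{Constructing the kernel.}
We identify a triple in $\mathcal X$ with $I=I_1\cup I_2$. Let $(u,v)$ be the solution of $P_F$ corresponding to $I_1$, and let $\xi_I$ be its root. Using Proposition~\ref{prop:leading}, choose a complex vector $y^I\in Z(P^F)$ with highest term $I_2$. By \eqref{eq:kernel} and Lemma~\ref{lem:boundary}(c),
\[
\zeta^I=z(u)\otimes y^I\ \in\ \ker Q_{(\hat x,\xi_I)} .
\]

Fix $\xi\in\K^*$, let $\mathcal X_\xi=\{I\in\mathcal X:\xi_I=\xi\}$, and extend $\omega$ by $\omega_e=\deg\xi$. For $\zeta\in\K^\B$, define the \emph{height} of its entry at $J$ as $\deg\zeta_J+\omega(J)/2$, with $\deg 0=-\infty$.

\begin{lemma}\label{lem:independent}
Let $\zeta=\sum_{I\in\mathcal X_\xi}c_I\zeta^I$, with $c_I\in\K$ not all zero. Then $\zeta\ne0$, and the maximum height of $\zeta$ is attained at some $I$ with $c_I\neq0$.
\end{lemma}
\begin{proof}
Consider one vector $\zeta^I$, and let $a=\deg u$, $b=\deg v$, so that $a+b=\omega$ on $F$. A non-zero entry of $\zeta^I$, at $J=J_1\cup J_2$, has height
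\[
-a(J_1)+\tfrac12\omega(J)=\tfrac12\bigl(b(F)-a(J_1)-b(F\setminus J_1)+\omega(J_2)\bigr).
\]
By Proposition~\ref{prop:bijection} and the choice of $y^I$, this is maximal at $J=I$ and at no other $J$ containing $e$.

Now choose $I$ so that the maximum height of $c_I\zeta^I$ is as large as possible. Since $e\in I$, every other summand has strictly smaller height at $I$. So this entry is not cancelled, and no entry of $\zeta$ is higher.
\end{proof}

\begin{proposition}\label{prop:kernel}
For every $\xi\in\K^*$ the following hold.
\begin{enumerate}
\item[(a)] The order of $D(P)(\hat x,X)$ at $\xi$ is $|\mathcal X_\xi|$, and the $\zeta^I$, $I\in\mathcal X_\xi$, form a basis of $\ker Q_{(\hat x,\xi)}$.
\item[(b)] The vectors $z(u)$, for the solutions $(u,v)$ of $P$ with root $\xi$, form a basis of $\ker\Psi_{(\hat x,\xi)}$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) The order of vanishing of a determinant is at least the dimension of the kernel. By Lemma~\ref{lem:independent}, that dimension is at least $|\mathcal X_\xi|$. Summing over $\xi$ and using Lemma~\ref{lem:width} forces equality throughout.

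(b) Write $x=(\hat x,\xi)$. The vectors listed are the $\zeta^I$ with $F=E$, up to scale, and they lie in $\ker\Psi_x$ by \eqref{eq:kernel}. By (a), it remains to exclude a non-zero $\zeta\in\ker\Psi_x$ that is a combination of vectors $\zeta^I$ with $F\ne E$.

Such a $\zeta$ has maximum height at one of these bases $I=I_1\cup I_2$. Since $x\cdot\zeta\in Z'\otimes\K$, its slice at $I_1$ lies in $Z'(P^F)\otimes\K$. Lemma~\ref{lem:orth}, applied on the non-empty set $\bar F$, gives
\[
\sum_{J\in\B(P^F)}\varepsilon_J\;y^I_J\;x^{I_1\cup J}\,\zeta_{I_1\cup J}=0 .
\]
The degree of a non-zero term is the height of $\zeta$ at $I_1\cup J$ plus $\omega(I_1\cup J)/2$. The first summand is maximal at $J=I_2$. The second is uniquely maximal there among the $J$ in the support of $y^I$. So one term has larger degree than all others, a contradiction.
\end{proof}

\subsection{Conclusion of the proof.}
\emph{Part (a).} By Proposition~\ref{prop:kernel}(a), the non-zero roots of $D(P)(\hat x,X)$ are the $\xi_I$, $I\in\mathcal X$. Each solution of $P_F$ is used $|W(P^F,\omega)|=m(P^F)$ times. By Lemma~\ref{lem:roots}, the rational function
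\[
D(P)\Big/\prod_FR(P_F)^{m(P^F)}
\]
is therefore a power of $x_e$ times a function of the other variables. This holds for every $e$, so the function is a constant times a Laurent monomial.

\emph{Part (b).} Let $h\in\C[x]$ be irreducible and not a multiple of a variable, and let $\mathcal O$ be the localization of $\C[x]$ at $(h)$. Choose $e$ so that $h$ involves $x_e$, and let $\xi$ be a root of $h(\hat x,X)$. This root is simple and non-zero, and $(\hat x,\xi)$ is a generic point of $\{h=0\}$.

Put $m=m(P)$. The module $\mathcal O^m/(\text{rows of }Q_x)$ has length $\ord_hD(P)$. By Proposition~\ref{prop:kernel}(a), this is also its dimension modulo $h$. Hence $h$ annihilates it, and so also annihilates its quotient $\mathcal O^m/(\text{rows of }\Psi_x)$. The length of the quotient is therefore $\dim\ker\Psi_{(\hat x,\xi)}$, which equals $\ord_hR(P)$ by Proposition~\ref{prop:kernel}(b) and Lemma~\ref{lem:roots}. By the Smith normal form, this length is the order at $h$ of the greatest common divisor of the maximal minors. \qed

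\subsection{A closed formula.}
Part (a) is a triangular system for the polynomials $R(P_F)$. For $G$ balanced in $P_F$ we have $(P_F)_G=P_G$. Put $m(G,F)=m\bigl((P_F)^G\bigr)$. Induction on $|E|$ gives the following.

\begin{corollary}\label{cor:chain}
For every pair $P$,
\begin{equation}\label{eq:chain}
R(P)\doteq\prod_{E=F_0\supsetneq F_1\supsetneq\dots\supsetneq F_k}
D(P_{F_k})^{(-1)^k\,m(F_1,F_0)\cdots m(F_k,F_{k-1})},
\end{equation}
where the product is over all chains, $k\ge0$, in which each $F_{i+1}$ is balanced in $P_{F_i}$.
\end{corollary}

\section{Circuit polynomials in the Cayley--Menger ideal.}\label{sec:circuits}

\subsection{The pair of a circuit.}
For a circuit $C$ let
\[
L=M=\{(q_i-q_j)_{ij\in E}:q\in\C^V\}.
\]
The bases of $L$ are the spanning trees, so $P=(L,M)$ is a pair with $\B=\T$ and $m(P)=m'(P)$. Its balanced sets other than $\emptyset$ and $E$ are exactly the red sets of the balanced colorings. Indeed, the first condition on a coloring says that $L/F$ and $M/\bar F$ have no identically zero coordinate. The second says that $P_F$ and $P^F$ have split bases.

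Give a point $(\mathsf x,\mathsf y)\in\C^2$ the isotropic coordinates $q=\mathsf x+\sqrt{-1}\,\mathsf y$ and $q'=\mathsf x-\sqrt{-1}\,\mathsf y$. A squared distance is then $(q_i-q_j)(q'_i-q'_j)$. So $L\times M$ is the space of placements modulo translation, and $uv$ is the vector of squared edge lengths. Rotations act by $(\lambda u,\lambda^{-1}v)$, and a reflection exchanges $u$ and $v$.

The map $(u,v)\mapsto uv$ is defined over $\Q$, so the ideal of its image is generated by $p_C$ over $\C$ as well.\footnote{In particular $p_C$ is absolutely irreducible, contrary to a remark on the $4$-wheel in the last section of \cite{MS}.} The locus where $u$ is proportional to $v$ has an image of dimension $n-1<2n-3$. Hence the reflection fixes no orbit in a generic fiber, and
\begin{equation}\label{eq:RC}
R(P)=p_C^{\kappa},\qquad\kappa=2c(C).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}.}
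Part (c) is Corollary~\ref{cor:chain} combined with \eqref{eq:RC}. The orders of the matrices are at most $2^{|E|}=4^{n-1}$.

For (a), note that $z'(v)_T=v^T$ and $z(u)_{\bar T}=u^T/u^E$. So $\ker\Psi_x$ is defined in $\C^\T$ by
\[
\sum_Tr_Tz_{\bar T}=0,\qquad\sum_Tr_Tx^Tz_T=0,
\]
as $r$ runs over the basis of relations. The first group of equations has constant coefficients and defines $Z$. So the maximal minors of this system generate the same ideal as those of $\Psi_x$. By Theorem~\ref{thm:pairs}(b), their greatest common divisor is $\doteq p_C^\kappa$.

Substitute $x=\ell^2$. This is a finite map, so coprime families of polynomials remain coprime. With $y_T=\ell^Tz_T$, and up to monomial factors, the system becomes
\begin{equation}\label{eq:sym}
\sum_Tr_T\ell^Ty_{\bar T}=0,\qquad\sum_Tr_T\ell^Ty_T=0 .
\end{equation}
Take sums and differences of these equations. In the unknowns $y_T+y_{\bar T}$ and $y_T-y_{\bar T}$, the matrix is block diagonal, with blocks $N^\pm=(r_T\ell^T\pm r_{\bar T}\ell^{\bar T})$. Here $N^+=N_C$. If $g^\pm$ is the greatest common divisor of the maximal minors of $N^\pm$, then
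\begin{equation}\label{eq:gg}
g^+g^-\doteq p_C(\ell^2)^\kappa .
\end{equation}

The polynomial $p_C(\ell^2)$ is square-free, because squaring is unramified on $(\C^*)^E$. Let $\ell$ be a generic point of one of its irreducible factors $h$, so that $\ell^2$ is a generic point of $\{p_C=0\}$. By Proposition~\ref{prop:kernel}(b), the solution space of \eqref{eq:sym} has a basis of vectors $y(u)=(\ell^T/u^T)_T$, one for each of the $\kappa$ orbits of points $(u,v)$ with $uv=\ell^2$. We compute
\[
y(u)_{\bar T}=\frac{\ell^E}{u^E}\cdot\frac{u^T}{\ell^T}=\frac{\ell^E}{u^E}\;y(v)_T .
\]
So the involution $T\leftrightarrow\bar T$ permutes the $\kappa$ basis lines as the reflection permutes the orbits, that is, without fixed points. Both of its eigenspaces therefore have dimension $\kappa/2$. These eigenspaces are the kernels of $N^+$ and $N^-$, so $h^{\kappa/2}$ divides both $g^+$ and $g^-$. Now \eqref{eq:gg} gives $g^+\doteq p_C(\ell^2)^{\kappa/2}$, which is (a).

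For (b), the matrix $N_C$ has $|\T|-m(P)$ rows and $|\T|/2$ columns. In \eqref{eq:count}, the sets $\emptyset$ and $E$ contribute $m(P)$ each, and every other balanced set contributes a positive amount. So $|\T|=2m(P)$ exactly when there is no balanced coloring. \qed

\subsection{Algorithmic aspects.}
The matrix $N_C$ is obtained by listing the split trees, expanding the $\pi_T$, and computing one rational null space. This takes $2^{O(n)}$ arithmetic operations. The same bound holds for constructing all the matrices in \eqref{eq:chain}.

Suppose that generic lengths are given on the minimally rigid graph $C-e$. The possible complex values of the unknown squared distance $x_e$ are then eigenvalues of the symmetric linear pencil $Q_x=Q_0+x_eQ_1$. By Proposition~\ref{prop:kernel}(b), they are exactly the non-zero eigenvalues at which $\Psi_x$ has a kernel. Thus the single unknown distance problem is solved without expanding $p_C$.

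If $C$ has no balanced coloring, then $D(P)\doteq p_C^{2c(C)}$, and \eqref{eq:CB} expands this polynomial as a sum over sets of split trees. By Corollary~\ref{cor:leading}, the Newton polytope of $p_C$ is then a scaled and translated linear image of the base polytope of the matroid of the polynomials $\pi_{\bar T}$. For a general circuit, its vertices are obtained by applying Corollary~\ref{cor:leading} to each factor of \eqref{eq:chain}.

\section{The size of circuit polynomials.}\label{sec:size}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
Since $p_C$ divides $D(P)$, its degree in each of the $2n-2$ variables is at most $m(P)<4^{n-1}$. This gives the upper bound. (It also follows from the bound of \cite{BS} on the number of embeddings.)

Now let $C$ be the wheel with hub $0$ and rim $1,\dots,k$, where $k=n-1$ and rim indices are cyclic. Put $q_0=q_0'=0$ and $w_i=q_{i+1}/q_i$. Then
\[
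x_{0i}=q_iq'_i,\qquad x_{i,i+1}=x_{0i}+x_{0,i+1}-x_{0i}w_i-x_{0,i+1}/w_i .
\]
Any non-zero values of the $x_{0i}$ and $w_i$ with $\prod w_i=1$ come from a placement.

Give $x_{0i}$ weight $s_i$ and $x_{i,i+1}$ weight $\eta_i$, in the convex cone $U$ defined by $\eta_i>\max(s_i,s_{i+1})$. For $S\subseteq\{1,\dots,k\}$, consider the hyperplane
\[
H_S:\qquad\sum_{i\in S}(\eta_i-s_i)=\sum_{i\notin S}(\eta_i-s_{i+1}).
\]
Let $(s,\eta)\in U\cap H_S$. Take $x_{0i}=t^{s_i}$, with $w_i=t^{\eta_i-s_i}$ for $i\in S$ and $w_i=t^{s_{i+1}-\eta_i}$ for $i\notin S$. This gives a zero of $p_C$ over $\K$ with degree vector $(s,\eta)$. Hence at least two terms of $p_C$ tie for the largest weight.

The set of weights for which a given term is the unique heaviest is convex. So generic points in different chambers of $U\setminus\bigcup_SH_S$ select different terms of $p_C$.

At $s=0$ the $H_S$ become the hyperplanes $\sum\pm\eta_i=0$, and $U$ becomes the positive orthant. The chambers of this arrangement in $\R^k$ correspond to the threshold functions of $k-1$ Boolean variables. By Zuev's theorem \cite{Zuev} there are $2^{(1-o(1))k^2}$ of these. By symmetry under sign changes, at least a fraction $2^{-k}$ of the chambers meet the positive orthant.
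\end{proof}

\section{Examples.}

The following examples were worked out by hand.

\paragraph{Wheels and Desargues-plus-one.}
In a balanced coloring every triangle is monochromatic and each color contains an edge cut. So wheels and the Desargues-plus-one circuit have no balanced coloring. They are $3$-connected, and therefore $\det N_C\doteq p_C(\ell^2)$.

\paragraph{The $K_4$ circuit.}
The split trees are the $12$ Hamiltonian paths. Write $a,a',b,b',c,c'$ for the lengths of the oriented edges $12,34,13,42,14,23$, and put $\alpha=aa'$, $\beta=bb'$, $\gamma=cc'$. Three relations come from the $4$-cycles, and three from multiplying the identity $u_{12}u_{34}+u_{13}u_{42}+u_{14}u_{23}=0$ by a linear form. After removing a monomial from each of the first three rows, the tree matrix is
\[
\begin{pmatrix}
b&-b'&-c'&-c&0&0\\
0&0&c&-c'&-a'&-a\\
-b'&-b&0&0&a&-a'\\
\alpha b&0&-\alpha c'&0&\gamma a&\beta a\\
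\alpha b&\gamma b&\beta c&0&-\beta a'&0\\
-\gamma b'&0&\beta c&\alpha c&\gamma a&0
\end{pmatrix}.
\]
Its determinant is $\doteq$ the Cayley--Menger determinant.

\paragraph{The $K_{3,3}$-plus-one circuit.}
This was the hardest six-vertex case in \cite{MS}, where its polynomial was found to have $1\,018\,050$ terms. Let the parts be $\{1,4,5\}$ and $\{2,3,6\}$, with extra edge $14$. The seven edges not incident to $5$ are connected through triangles, so the only candidates for a balanced set are these edges and the star of $5$. For them $\dim L|F+\dim M/\bar F$ equals $6$ and $4$, while $|F|$ equals $7$ and $3$. So there is no balanced coloring.

A split tree containing $14$ joins one of $2,3,6$ both to $5$ and to one of $1,4$, which gives $6$ choices. It attaches the other two as leaves at distinct vertices, which gives $6$ more. Hence $|\T|=72$, and $p_C(\ell^2)$ is, up to a monomial, the determinant of the $36\times36$ matrix $N_C$.

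\paragraph{The $K_{3,4}$ circuit.}
Color red a $4$-cycle and the path spanned by the other three vertices. The blue graph has the same shape, and the coloring is balanced. Here $M/\bar F$ is one-dimensional, and $R(P_F)$ is the alternating sum of the $x_e$ around the red cycle. So $D(P)$ has extraneous factors, and $N_C$ is not square.

\section{Concluding Remarks.}

Theorem~\ref{thm:main} gives a single determinant exactly for the circuits without balanced colorings. For the others it gives a greatest common divisor and a quotient of products of determinants. We have not implemented the formulas, and make no claim about their running time in practice.

\paragraph{Open problems.}
By Theorem~\ref{thm:main}(a), for non-zero lengths $N_C$ has a kernel whenever $p_C(\ell^2)=0$. The converse holds outside a set of codimension two.

\begin{problem}
Does the converse hold for all non-zero complex lengths?
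\end{problem}

\begin{problem}
Does \emph{every} circuit polynomial on $n$ vertices have $2^{\Omega(n^2)}$ terms?
\end{problem}

\end{document}
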